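\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\Kc}{\mathsf K^{\rm cs}}
\newcommand{\Kt}{\mathsf K^{\rm ts}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\CT}{CT}

\begin{document}
\begin{center}
{\large\bf Smith Normal Forms of Kasteleyn Matrices of\\
Cyclically and Totally Symmetric Plane Partitions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Using degree-raising operators and a rescaling of nested blocks, we determine the Smith normal forms over $\Z[q,q^{-1}]$ of the $q$-weighted Kasteleyn matrices of cyclically symmetric and totally symmetric plane partitions in an $n$-cube. In the cyclically symmetric case the normal form always exists and is square-free. In the totally symmetric case it exists if and only if $n$ is even, $n\le25$, or $n\in\{29,31,33,35,39,45\}$, and it exists for all $n$ once $2$ is inverted. This settles Kuperberg's conjecture for both enumerations and gives their Kasteleyn cokernels over $\Z$ for every $n$.

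\section{Introduction}

Two matrices over a commutative ring are \emph{stably equivalent} if one can pass from one to the other by multiplying on either side by invertible matrices and by adding or deleting identity blocks. We say that a square matrix \emph{has a Smith normal form} if it is stably equivalent to $\diag(\delta_1,\delta_2,\ldots)$ with $\delta_{j+1}\mid\delta_j$ for all $j$. Over the ring $R=\Z[q,q^{-1}]$ most matrices have none.

Kuperberg \cite{Kup} studied the matrices of the Kasteleyn and Percus methods up to stable equivalence. Each symmetry class of boxed plane partitions has such a matrix. On the basis of experiments he conjectured that the $q$-weighted ones have Smith normal forms over $R$, whose entries are products of cyclotomic polynomials $\Phi_d$. The product formulas for plane partitions would then come from direct sum decompositions of the cokernels.

We consider the two $q$-enumerations with rotational symmetry. Cyclically symmetric plane partitions in an $n$-cube, weighted by the number of cubes, have the generating function
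\begin{equation}\label{cs}
\CS_n=\prod_{i=1}^n\frac{1-q^{3i-1}}{1-q^{3i-2}}\prod_{1\le i\le j\le n}\frac{1-q^{3(n+i+j-1)}}{1-q^{3(2i+j-1)}},
\end{equation}
by a theorem of Mills, Robbins and Rumsey \cite{MRR}. Totally symmetric plane partitions, weighted by the number of orbits of cubes, have the generating function
\begin{equation}\label{ts}
Z_n=\prod_{1\le i\le j\le k\le n}\frac{1-q^{i+j+k-1}}{1-q^{i+j+k-2}},
\end{equation}
by a theorem of Koutschan, Kauers and Zeilberger \cite{KKZ}. We use both formulas. Let $\Kc_n$ be the Kasteleyn--Percus matrix of the first problem and $\Kt_n$ the alternating Kasteleyn matrix of the second. Up to units, $\CS_n$ is the determinant of $\Kc_n$ and $Z_n$ is the Pfaffian of $\Kt_n$.

Earlier work in this direction concerns mostly Jacobi--Trudi matrices. Chen and Yang \cite{CY} answered Kuperberg's question on their stable equivalence. Stanley \cite{Sta} and Gao, Xie and Yang \cite{GXY} found Smith normal forms of their specializations over principal ideal domains. Chen, Guo, Jin and Liu \cite{CGJL} related the Smith normal forms of Toeplitz matrices connected with plane partitions. Miller and Stanton \cite{MS} treated Hankel matrices whose recurrence coefficients lie in the ground ring. Their method does not apply here, since consecutive terms of \eqref{cs} or \eqref{ts} do not divide one another. As far as we know, the cokernels of $\Kc_n$ and $\Kt_n$ have not been determined even at $q=1$.

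Let $v_d$ denote the exponent of $\Phi_d$. We prove in Theorem \ref{thm-cs} that $\Kc_n$ has the Smith normal form with entries
\begin{equation}\label{sigma}
\sigma_j=\prod_{d:\ v_d(\CS_n)\ge j}\Phi_d\qquad(j\ge1).
\end{equation}
For the second class put $e_d(n)=v_d(Z_n)$. Let $r_d=e_d(n)$ if $n$ is even, let
$r_d=\min\{e_d(n),\,e_d(n-1)+1,\,e_d(n+1)+1\}$ if $n$ is odd, and set
\begin{equation}\label{delta}
\delta_j=\prod_{d:\ r_d\ge j}\Phi_d\quad(j\ge2),\qquad \delta_1=Z_n/(\delta_2\delta_3\cdots).
\end{equation}
We prove in Theorem \ref{thm-ts} that $\Kt_n$ has the Smith normal form $\diag(\delta_1,\delta_1,\delta_2,\delta_2,\ldots)$ over $R[\frac12]$. Over $R$ itself the conjecture is true for all even $n$ and for exactly nineteen odd $n$. It first fails at $n=27$.

In Section 2 we reduce each family to the leading submatrices of one infinite matrix, bordered in the odd totally symmetric case, and we construct degree-raising operators for it. Section 3 gives a general criterion for a Smith normal form, first locally and then globally. Sections 4 and 5 apply it to the two symmetry classes.

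\section{Raising operators}

We write $\doteq$ for equality up to a unit, and $\zeta_d$ for a primitive $d$-th root of unity. Rows and columns are numbered from $0$, and $A_n$ is the leading $n\times n$ submatrix of $A$. An infinite matrix is identified with a bilinear form on the polynomials in $z$, using the basis $1,z,z^2,\ldots$. The polynomials of degree less than $n$ form the module $P_n$.

The first of our two infinite matrices is
\[
C=\left(q^{-3i-1}\delta_{ij}+\qb{i+j}{i}_{q^3}\right)_{i,j\ge0}.
\]
For the second, let $w_i=(-q)^i(1+qz)(1+q^2z)\cdots(1+q^iz)$, and expand a polynomial in two ways as $f=\sum f_iz^i=\sum f_i'w_i$. Put
\[
Q_1(f,g)=\sum_{i<j}(f_ig_j-f_jg_i),\qquad \ell_1(f)=\sum_if_i,
\]
and define $Q_2,\ell_2$ in the same way from the coefficients $f_i'$. Set
\[
B(f,g)=q^2Q_1(f,g)-Q_2(f,g)+q\ell_2(f)\ell_1(g)-q\ell_1(f)\ell_2(g),\qquad \ell=q\ell_1+\ell_2 .
\]
Let $B_n^*$ be the alternating matrix obtained by bordering $B_n$ with the row $\ell$ and the column $-\ell^t$.

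The next lemma adapts the standard lattice path arguments \cite{MRR,Oka,Ste} to stable equivalence. The stable equivalence class of a Kasteleyn matrix does not depend on the choice of signs or on the way in which a polygamous vertex is resolved \cite[Sections 3 and 4]{Kup}.

\begin{lemm}\label{reduce}
The matrix $\Kc_n$ is stably equivalent to $C_n$. The matrix $\Kt_n$ is stably equivalent to $B_n$ if $n$ is even, and to $B_n^*$ if $n$ is odd.
\end{lemm}

\begin{proof}
The tiling of the empty plane partition divides the hexagon into three rhombi. The quotient graph for $\Kc_n$ consists of the graph of one rhombus, which has a unique perfect matching, and $n$ edges across the two identified sides. Replace each of these edges by a path of length three. The faces inside the rhombus are hexagons, so its edges may all be given the sign $+$. Pivoting on the rhombus leaves a diagonal matrix of units plus the matrix that counts lattice paths from position $i$ on one side to position $j$ on the other. These paths correspond to partitions $\mu$ inside an $i\times j$ rectangle. They have weight $q^{3|\mu|}$, up to units depending on $i$ alone or on $j$ alone. We therefore reach $\diag(u_i)+\big(\qb{i+j}{i}_{q^3}\big)$ with units $u_i$. In the determinant, the term of the single path from $i$ to $i$ with $\mu=\emptyset$ is $u_i^{-1}$ times the term without paths. That path encodes a plane partition with $3i+1$ cubes, so $u_i=q^{-3i-1}$.

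The graph for $\Kt_n$ is that of a triangle of side $n$, with $2n$ edges across the two mirror sides tied to a polygamous vertex. Resolve this vertex into a chain of triangles $b_kl_kr_k$ $(1\le k\le 2n)$, where $b_k$ receives the $k$-th tied edge and $l_1r_1\cdots l_{2n}r_{2n}$ is a path. For odd $n$ a pendant vertex $b_0$ is attached to $l_1$. Orient the path consistently and all the triangles alike. Pivoting on the path replaces it by the matrix $S=(\operatorname{sgn}(j-i))$ on the vertices $b_k$, up to an overall sign.

The rest of the graph is bipartite, with an excess of $n$ vertices in the colour of $b_1,\ldots,b_{2n}$. Its bipartite matrix has a unit maximal minor, coming from the empty plane partition. Pivoting on this minor leaves $NSN^t$, bordered by the row sums of $N$ if $n$ is odd. Here $N$ is the $n\times2n$ matrix of the values at $b_1,\ldots,b_{2n}$ of a basis of the kernel of the bipartite matrix.

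The Pfaffian is the sum of the maximal minors of $N$ \cite{Oka}. Each of them is a signed count of the tilings with prescribed lozenges across the mirrors. All terms of a Kasteleyn Pfaffian have the same sign, so up to a common unit the minors are these generating functions themselves. By \cite{Oka}, the latter are the minors of
\[
U=\left(q^{\,i+1+\binom{j+1}2}\qb ij_q\right)_{0\le i,j<n},
\]
whose entries enumerate strict partitions with largest part $i+1$ and $j+1$ parts. Now consider the map $f\mapsto(f_{n-1}',\ldots,f_0',qf_0,\ldots,qf_{n-1})$ on $P_n$. In the basis $(-1)^iw_i$, its matrix consists of an antidiagonal block with alternating signs followed by $U$. It has the same maximal minors as $N$, so it agrees with $N$ up to $GL_n(R)$. Finally, this map pulls $S$ back to $B$ and the sum of the coordinates back to $\ell$.
\end{proof}

A Hankel form satisfies $A(zf,g)=A(f,zg)$. The forms $C$ and $B$ satisfy similar identities.

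\begin{lemm}\label{raise-c}
There are $R$-linear operators $J,K$ on $R[z]$ with $C(Jf,g)=C(f,Kg)$, such that $Jz^i$ and $Kz^i$ have degree $i+1$ and unit leading coefficients.
\end{lemm}

\begin{proof}
Let $x=q^3$, $G=\big(\qb{i+j}i_x\big)$ and $F=\diag(x^{-i})$, so that $C=G+q^{-1}F$. Let $T$ be the shift matrix with $T_{i+1,i}=1$, let $V=F(I-T)$, and let $W=V^{-1}$. Write $e=(1,0,0,\ldots)^t$ and $\one=(1,1,\ldots)^t$. The $q$-Pascal rule says $VG=GT^t+ee^t$. Multiplying by $W$ on the left and $T$ on the right gives $GT=WG$. Since $G$ is symmetric, we obtain the first row below. The second row is checked directly.
\begin{align*}
T^tG&=GW^t,& VG&=GT^t+ee^t,& TWG&=GV^tT,\\
xT^tF&=FT^t,& VF&=-xFV^tT,& TWF&=\one\one^t-FW^t.
\end{align*}
Hence
\[
(xT^t+V-xTW)\,C=C\,(T^t+xW^t-xV^tT)+ee^t-q^2\one\one^t .
\]
Since $Ce=\one+q^{-1}e$, we have $ee^t-q^2\one\one^t=qee^tC-q^2Ce\one^t$. We may thus take
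$J^t=xT^t+V-xTW-qee^t$ and $K=T^t+xW^t-xV^tT-q^2e\one^t$.
The leading coefficients are $x$ and $-x^{-i}$.
\end{proof}

\begin{lemm}\label{raise-b}
Over $R[(1+q)^{-1}]$ there is a linear operator $\Delta$ on polynomials such that
\[
B(\Delta f,g)=-B(f,\Delta g),\qquad \ell(\Delta f)=0,\qquad \Delta z^i\in(1+q^{i+1})z^{i+1}+P_{i+1}.
\]
\end{lemm}

\begin{proof}
Let $Xf=zf$ and $Yf=-q(1+qz)f(qz)$. Then $Yw_i=w_{i+1}$ and
\[
Yz^i=-q^{i+1}z^i-q^{i+2}z^{i+1},\qquad Xw_i=-q^{-i-1}w_i-q^{-i-2}w_{i+1}.
\]
So the additive map $\iota:q^kz^i\mapsto q^{-k}w_i$ interchanges $X$ and $Y$, and is an involution. Let $X^-$ and $Y^-$ be the backward shifts of the bases $(z^i)$ and $(w_i)$, with $X^-1=Y^-1=0$. Put
\[
D=X-q^{-1}Y-X^-(1-q^{-1}Y)+Y^-(q^{-1}-X).
\]
Then $\iota D\iota=-qD$. The polynomials $X^-f$ and $Y^-f$ are the polynomial parts of $f/z$ and of $Y^{-1}f=-q^{-1}f(z/q)/(1+z)$. It follows that $Df$ is the polynomial part of $(z-1)F$, where
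\[
F=\frac{(1+z)f(z)+(1+qz)f(qz)}{z}+\frac{f(z/q)}{q^2(1+z)} .
\]
Write $F=F_0+a/z+b/(1+z)$ with a polynomial $F_0$. Then $a=2f_0$, $b=q^{-2}f_0'$, and $Df=(z-1)F_0+a+b$.

Let $H_i(h,g)=Q_i(h,g)-\ell_i(h)\ell_i(g)$, and let $\CT$ denote the constant term. From the definitions,
\[
H_1(1,g)=-g_0,\qquad H_1((z-1)F_0,g)=-\CT\,(1+z)F_0(z)g(1/z).
\]
Therefore $H_1(Df,g)=-\CT\,(1+z)F(z)g(1/z)$, which is
\[
-\CT\left(\frac{(1+z)^2}{z}f(z)+\frac{(1+z)(1+qz)}{z}f(qz)+q^{-2}f(z/q)\right)g(1/z).
\]
The substitutions $z\mapsto1/z$, $z\mapsto1/(qz)$ and $z\mapsto q/z$ show that the three terms are symmetric in $f$ and $g$. Also $\ell_1(Df)=2f_0+q^{-2}f_0'$. Applying $\iota$, we see that $H_2(Df,g)$ is symmetric and that $-q\ell_2(Df)=2f_0'+q^2f_0$.

Put $H=q^2H_1-H_2$ and $\varepsilon(f)=q^2f_0-f_0'$. Then $H(Df,g)$ is symmetric, $H(1,g)=-\varepsilon(g)$, and $\ell(Df)=\varepsilon(f)/q$. Define
\[
\Delta f=Df-\frac{\varepsilon(f)}{q(1+q)} .
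\]
Since $\ell(1)=1+q$, we have $\ell(\Delta f)=0$. Since $B(h,g)=H(h,g)+\ell(h)\,(q\ell_1-\ell_2)(g)$, the expression
\[
B(\Delta f,g)=H(Df,g)+\frac{\varepsilon(f)\varepsilon(g)}{q(1+q)}
\]
is symmetric. As $B$ is alternating, this is the first assertion. The leading term of $\Delta z^i$ comes from $X-q^{-1}Y$.
\end{proof}

\section{Matrices with nested zones}

For an interval $I=[\alpha,\beta]$ with integer endpoints and midpoint $c$, let
\[
\tau_I(k)=\max\{0,\min\{k-\alpha,\beta-k\}\}.
\]
Two intervals \emph{overlap} if their interiors meet. We call $I$ a \emph{zone} of a matrix $A$ at a prime element $\pi$ if the submatrix in the first $\lfloor c\rfloor$ rows and the first $\lceil c\rceil$ columns has rank $\alpha$ modulo $\pi$. Zones are supplied by the following variant of the classical block structure of Hankel matrices \cite{Ioh}.

\begin{lemm}\label{block}
Over a field, suppose that $A(Jf,g)=A(f,Kg)$, where $J$ and $K$ raise degrees by at most one. Let $\alpha<\beta$, and suppose that $\det A_\alpha\ne0$ and $\det A_k=0$ for $\alpha<k<\beta$. Assume that either
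\begin{itemize}
\item[(a)] $Jz^{k-1}$ and $Kz^{k-1}$ have degree $k$ for $\alpha<k<\beta$, or
\item[(b)] this holds for $\alpha<k<c$, the midpoint $c$ is an integer, and $KP_c\subseteq P_c$.
\end{itemize}
Let $f$ be the monic polynomial of degree $\alpha$ with $A(f,P_\alpha)=0$. Then $A(J^if,P_{\lceil c\rceil})=0$ for $i<\lfloor c\rfloor-\alpha$, so $[\alpha,\beta]$ satisfies the rank condition of a zone. In case (a) we have moreover $A(J^if,P_{\beta-1-i})=0$.
\end{lemm}

\begin{proof}
Let $\gamma\le\infty$ be least with $A(f,z^\gamma)\ne0$. Suppose that $\gamma$ is finite and that the degree condition holds for $\alpha<k\le\gamma$. For $i\le\gamma-\alpha$, the polynomial $J^if$ has degree $\alpha+i$. The number $A(J^if,z^k)=A(f,K^iz^k)$ vanishes for $k<\gamma-i$ and does not vanish for $k=\gamma-i$. Hence $\det A_{\gamma+1}\ne0$. This forces $\gamma\ge\beta-1$ in case (a) and $\gamma\ge c$ in case (b). The assertions now follow from $A(J^if,g)=A(f,K^ig)$.
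\end{proof}

\begin{theo}\label{local}
Let $O=R_\m$ for a maximal ideal $\m$, let $A$ be a finite or infinite square matrix over $O$, and let $\mathcal N$ be $\N$ or $2\N$. Suppose we are given a locally finite family of pairs $(\pi,I)$, where $I$ is a zone of $A$ at $\pi$ with endpoints in $\mathcal N$, such that
\begin{itemize}
\item[(i)] $\det A_k\doteq\prod\pi^{\tau_I(k)}$ for $k\in\mathcal N$;
\item[(ii)] if two zones overlap, then their primes are not associate and one zone contains the other.
\end{itemize}
For any $n$, put $d_j=\prod_{\tau_I(n)\ge j}\pi$ and $u=\det A_n/\prod_jd_j$. Then
\[
\coker A_n\cong O/(ud_1)\oplus O/(d_2)\oplus O/(d_3)\oplus\cdots .
\]
\end{theo}

\begin{proof}
We use induction on the number of zones with $n$ in their interior. If there is none, then $A_n$ or $A_{n-1}$ is invertible and the claim is clear.

Otherwise let $I=[\alpha,\beta]$ be a largest such zone, with prime $\pi$. By (ii) its endpoints are interior to no zone, so $A_\alpha$ and $A_\beta$ are invertible. Pass to the Schur complement of $A_\alpha$ in $A_\beta$, keep the zones contained in $I$, and shift the indices. We may then assume that $\alpha=0$ and that $A$ is invertible of size $\beta$.

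Let $s=\lfloor\beta/2\rfloor$ and $s'=\lceil\beta/2\rceil$. The upper left $s\times s'$ block of $A$ is divisible by $\pi$. Divide the first $s$ rows by $\pi$ and multiply the last $s$ columns by $\pi$. The result $\tilde A$ has entries in $O$, and $\det\tilde A_k=\det A_k/\pi^{\tau_I(k)}$. Ranks modulo the other primes are unchanged. So $\tilde A$ satisfies the hypotheses with $(\pi,I)$ removed, and $\coker\tilde A_n$ is known by induction.

We claim that there is a square matrix $H$ of size $\tau_I(n)$ with
\[
\coker\tilde A_n\cong\coker H,\qquad\coker A_n\cong\coker\pi H .
\]
If $n\le s$, take $H=\tilde A_n$. Suppose that $n\ge s'$, and let $a_k$ be the $k$-th column of $A$ cut to length $n$. Since $A$ is invertible, $a_n,\ldots,a_{\beta-1}$ generate $\coker A_n$, and their relation matrix is the lower right block of $A^{-1}$ of size $\beta-n$. This block is $\pi$ times the corresponding block $H$ of $\tilde A^{-1}$, which proves the claim.

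Over a local ring, a square matrix is determined up to equivalence by its size and its cokernel. So $H$ is equivalent to the diagonal matrix given by the induction hypothesis. Multiplying it by $\pi$ gives the theorem.
\end{proof}

We record what the surjection $\coker A_n\to\coker\tilde A_n$ of this proof does to the standard basis vectors $\epsilon_k$ and to the cut columns $a_k$. For $n\le s$ it is induced by the identity, and for $n\ge s'$ by $\diag(I_s,\pi I_{n-s})$. In the original indices:
\begin{equation}\label{track}
\begin{aligned}
&n\le c:&&\epsilon_k\mapsto\epsilon_k\quad(\alpha\le k<n),&&a_k\mapsto\pi\tilde a_k\quad(n\le k<c);\\
&n\ge c:&&a_k\mapsto\tilde a_k\quad(n\le k<\beta),&&\epsilon_k\mapsto\pi\epsilon_k\quad(c\le k<n).
\end{aligned}
\end{equation}
If $n=c$, either map may be used.

Local normal forms need not glue, because quotients of $R$ have nontrivial Picard groups. The next lemma uses Serre's general position argument \cite{Ser}.

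\begin{lemm}\label{glue}
Let $R'$ be $R$ or $R[\frac12]$. Let $d_1,d_2,\ldots$ be nonzero elements, almost all equal to $1$, with $g_j=d_j/d_{j+1}\in R'$. Let $M$ be a finitely generated module that is isomorphic to $\bigoplus R'/(d_j)$ at every maximal ideal. Then $M\cong\bigoplus R'/(d_j)$ in each of the following cases:
\begin{itemize}
\item[(a)] $d_{2j-1}=d_{2j}$ for all $j$, and $M$ has a perfect alternating pairing with values in $\Q(q)/R'$;
\item[(b)] $d_1$ is square-free, and for each $j$ there is a surjection $\bigwedge^jM\to R'/(g_j)$.
\end{itemize}
\end{lemm}

\begin{proof}
We may assume that $\bar R=R'/(d_1)$ is nonzero, so that it has dimension one. For a maximal ideal $\m$ of $\bar R$, let $M(\m)$ be the quotient of $M$ by the elements which every homomorphism $M\to\bar R$ sends into $\m$. This vector space has dimension one on the zero set $V(g_1)$, and at least two elsewhere. Linear independence of given elements in $M(\m)$ is an open condition on $\m$.

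There is an element $\xi$ which is nonzero in $M(\m)$ along $V(g_1)$. In case (a) this set is empty. In case (b) take a preimage of $1$ under $M\to R'/(g_1)$. This works because $d_2$ is not a zero divisor modulo $g_1$, so that locally the map kills all summands but the first.

Let $\Sigma$ consist of one closed point outside $V(g_1)$ on each component of $\operatorname{Spec}\bar R$ not contained in $V(g_1)$. Adding an element of $g_1M$, we make $\xi$ nonzero on $\Sigma$ as well. Then the set $\Sigma_1$ where $\xi$ vanishes is finite. Choose $\eta$ which is nonzero on $\Sigma_1$ and independent of $\xi$ on $\Sigma$. Outside $V(g_1)\cup\Sigma_1$, the pair $\xi,\eta$ is dependent only on a finite set $\Sigma_2$. Choose $a\in g_1\bar R$ with value $1$ on $\Sigma_1$ and $0$ on $\Sigma_2$, and replace $\xi$ by $\xi+a\eta$. Now $\xi$ vanishes nowhere, so $\varphi(\xi)=1$ for some $\varphi:M\to\bar R$.

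In case (a), $\varphi/d_1$ is the pairing with some element $\xi'$. Then $\xi,\xi'$ span an orthogonal summand $\bar R^2$. In case (b), write $M=\bar R\xi\oplus M'$. The summand $\bigwedge^jM'$ of $\bigwedge^jM$ is killed by $d_{j+1}$, so it maps to zero in $R'/(g_j)$. Hence $\bigwedge^{j-1}M'$ maps onto $R'/(g_j)$. In both cases the complement has the expected local structure by the Krull--Schmidt theorem, and we conclude by induction.
\end{proof}

The pairing in (a) exists on the cokernel of any nonsingular alternating matrix $A$, namely $(x,y)\mapsto x^tA^{-1}y$. To verify (b) we shall use cyclotomic units, following an idea of Swan \cite{Swa}.

\begin{lemm}\label{swan}
Let $S$ be a finite set of positive integers and $\bar R=R/(\prod_{d\in S}\Phi_d)$. Let $L$ be a finitely generated $\bar R$-submodule of $\prod_{d\in S}\Q(\zeta_d)$. If for every prime number $p$ the module $L\otimes\Z_{(p)}$ is generated by an element $c_p\in(\Q^*)^S$, then $L\cong\bar R$.
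\end{lemm}

\begin{proof}
Almost all $c_p$ lie in $(\Z_{(p)}^*)^S$. After scaling $L$ by an element of $(\Q^*)^S$, all of them do. Let $\tilde R=\prod\Z[\zeta_d]$, and choose a common multiple $N$ of the elements of $S$ with $N\tilde R\subseteq\bar R$. By the Chinese remainder theorem, a single vector $(y_d)$ of positive integers prime to $N$ generates $L$ at all $p\mid N$. At the other primes $L$ coincides with $\tilde R$.

By M\"obius inversion, $y_d=\prod_{m\in S,\,d\mid m}b_m$, where each $b_m$ is a quotient of positive integers prime to $N$. For such an integer $b$, the element $1+q^m+\cdots+q^{(b-1)m}$ has the value $b$ at $\zeta_d$ if $d\mid m$, and its value is a unit of $\Z[\zeta_d]$ otherwise. In particular it is a unit of $\bar R\otimes\Z_{(p)}$ for $p\mid N$. Dividing $(y_d)$ by the appropriate product of these elements and their inverses gives a unit of $\tilde R$. It generates $L$ at every prime.
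\end{proof}

Finally we recall a standard fact. Let $\m$ be a maximal ideal of $R$ of residue characteristic $p$, and let $d_0$ be the order of $q$ modulo $\m$. The cyclotomic polynomials in $\m$ are the $\Phi_d$ with $d=d_0p^k$. For $k\ge1$ we have $\Phi_d\doteq(q^d-1)/(q^{d/p}-1)$ in $R_\m$. So $\Phi_d\doteq p$ in any quotient of $R_\m$ in which $q^{d/p}=1$.

\section{Cyclically symmetric plane partitions}

Let $x=q^3$ and $(x)_k=(1-x)\cdots(1-x^k)$. By \eqref{cs},
\begin{equation}\label{hk}
h_k:=\frac{\det C_{k+1}}{\det C_k}=q^{-3k-1}\,\frac{1-q^{3k+2}}{1-q^{3k+1}}\cdot\frac{(x)_{3k+1}(x)_k}{(x)_{2k}(x)_{2k+1}} .
\end{equation}
The factors $\Phi_1$ and $\Phi_3$ do not occur. For any other $d$, let $D\ge2$ be the order of $\zeta_d^3$. If $3\mid d$, let $\phi(L)$ be the integer nearest to $L/3$. If $3\nmid d$, define the integer $\phi(L)$ for $3\nmid L$ by $3\phi(L)-L=\pm2$. Put
\[
I_{d,m}=\big[\phi((3m+1)D),\ \phi((3m+2)D)\big]\qquad(m\ge0).
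\]
This interval lies in $[mD,(m+1)D]$ and has the same midpoint. It is a single point for $d=4$ and $d=6$.

\begin{lemm}\label{zones-c}
We have $v_d(\CS_n)=\sum_m\tau_{I_{d,m}}(n)$, and each $I_{d,m}$ is a zone of $C$ at $\Phi_d$. Suppose that $d'=dp^k$ with $p$ prime and $k\ge1$, and that $I=I_{d,m}$ overlaps $I'=I_{d',m'}$. Then either $I$ and $I'$ have the same midpoint, or $I$ lies in one half of $I'$.
\end{lemm}

\begin{proof}
By \eqref{hk}, $v_d(h_k)$ has period $D$ in $k$. For $0\le k<D$ it equals
\[
[k\ge\phi(D)]+[k\ge\phi(2D)]-[2k\ge D]-[2k+1\ge D],
\]
where a bracket is $1$ or $0$ according as its statement is true or false. Summing over $k$ gives the first claim. The second follows from Lemmas \ref{raise-c} and \ref{block}(a).

Let $D'$ be the order of $\zeta_{d'}^3$. The midpoint of $I'$ is a multiple of $D/2$, so it is either the midpoint of $I$ or not interior to $I$. If $D'=D$, the midpoints agree. If $D'>D$, the endpoints of $I'$ are endpoints of intervals $I_{d,i}$ when $p\ne3$, and multiples of $D$ when $p=3$. In neither case are they interior to $I$.
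\end{proof}

\begin{lemm}\label{centre}
For $n,j\ge1$ there is an integer $\kappa$ with the following property. Whenever $[n-j,n+j]$ is one of the intervals $I_{d,m}$, the value of $(-1)^j\det C_{n+j}/\det C_{n-j}$ at $q=\zeta_d$ is the square of an element of $\zeta_d^\kappa\,\Q^*$.
\end{lemm}

\begin{proof}
At $q=\zeta_d$ we have $x^n=-1$, and $d\ne4,6$. By \eqref{hk}, $h_nh_{n-1}$ is the product of
\[
q^{1-6n}\cdot\frac{1-q^{3n+2}}{1-q^{3n-2}}\cdot\frac{1+q^{3n+1}+q^{6n+2}}{1+q^{3n-1}+q^{6n-2}}\cdot\frac{1-x^{2n-1}}{1-x^{2n+1}}\cdot\frac{1-x^{3n}}{1-x^n}
\]
and the square of $\prod_{i=1}^{n-1}(1-x^{2n+i})/(1-x^{2n-i})$. The displayed expression takes the value $-q^2$. The $i$-th factor of the last product takes the value $-x^i$ if $x^i\ne1$, and $(2n+i)/(2n-i)$ if $x^i=1$. So $-h_nh_{n-1}$ is the square of a nonzero rational multiple of $q^{1+3\binom n2}$.

Next, $h_k/h_{k-1}=\lambda(x^k)$, where
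\[
\lambda(w)=\frac{(1-q^2w)(1-q^{-2}w)(1+qw+q^2w^2)(1+q^{-1}w+q^{-2}w^2)(1-w^3)(1-w)}{x\,(1-xw^2)(1-w^2)^2(1-x^{-1}w^2)} .
\]
This function satisfies $\lambda(w)=w^2\lambda(1/w)$. Let $1\le s<j$. The denominator does not vanish at $w=x^{n\pm s}$, since $2s+1<D$. The numerator does not vanish there either, by Lemma \ref{zones-c}. Hence
\[
h_{n+s}h_{n-s-1}=x^{2s}\,h_{n+s-1}h_{n-s}\quad\text{at }q=\zeta_d .
\]
The lemma follows on multiplying the products $h_{n+s}h_{n-s-1}$ for $0\le s<j$.
\end{proof}

\begin{theo}\label{thm-cs}
For every $n$, the matrix $\Kc_n$ is stably equivalent over $\Z[q,q^{-1}]$ to $\diag(\sigma_1,\sigma_2,\ldots)$, where $\sigma_j$ is given by \eqref{sigma}.
\end{theo}

\begin{proof}
Two nonsingular square matrices $A,A'$ with the same cokernel $M$ are stably equivalent. Indeed, $A\oplus I$ and $I\oplus A'$ are both equivalent to a basis of the relations on the union of the two generating sets of $M$. So it suffices to determine $M=\coker C_n$.

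By Lemma \ref{zones-c} and Theorem \ref{local}, $M$ is locally isomorphic to $\bigoplus R/(\sigma_j)$. Fix $j$, let $S=\{d:v_d(\CS_n)=j\}$, and let $g=\prod_{d\in S}\Phi_d$. The module
\[
\Omega=\operatorname{Hom}\big(\textstyle\bigwedge^jM,\ R/(g)\big)
\]
is locally free of rank one over $R/(g)$, and its local generators are the surjective maps. By Lemma \ref{glue}(b), it remains to show that $\Omega$ is free.

Call a divisor $\Phi_d$ of $\CS_n$ \emph{rising}, \emph{central} or \emph{falling} according as $n$ lies before, at or after the midpoint of its zone. In $\bigwedge^jM$ put
\[
\xi=\epsilon_{n-j}\wedge\cdots\wedge\epsilon_{n-1},\qquad\eta=a_n\wedge\cdots\wedge a_{n+j-1}.
\]
Let $\m$ be a maximal ideal containing $g$, of residue characteristic $p$, and let $\omega$ generate $\Omega_\m$. Since the zones at $\m$ are nested, the factors of $g$ in $\m$ cannot include both a rising and a falling one. So there are two cases.

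\begin{itemize}
\item[(a)] No factor of $g$ in $\m$ is falling. Remove the zones $I'$ with $\tau_{I'}(n)>j$ one after another, as in the proof of Theorem \ref{local}. By \eqref{track}, removing a rising or central zone preserves $\xi$. If $I'$ belongs to a falling $\Phi_{d'}$, Lemma \ref{zones-c} shows that for every factor $\Phi_d\in\m$ of $g$ we have $d\mid d'/p$, and that the zone of $\Phi_d$ lies in the right half of $I'$. So $\xi$ is multiplied by $\Phi_{d'}^j$, which is $p^j$ up to a unit of $(R/g)_\m$.

The final quotient $\tilde M$ of $M_\m$ is generated by $\epsilon_{n-j},\ldots,\epsilon_{n-1}$. By Theorem \ref{local}, $\bigwedge^j\tilde M$ still maps onto $(R/g)_\m$, and such a map pulls back to a generator of $\Omega_\m$. Hence $\omega(\xi)\doteq p^a$, where $a$ depends only on the set of cyclotomic polynomials in $\m$.

\item[(b)] No factor of $g$ in $\m$ is rising. The same argument, with the two lines of \eqref{track} interchanged, gives $\omega(\eta)\doteq p^b$.
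\end{itemize}

Suppose that $d\in S$ is central. At $q=\zeta_d$, the Schur complement of $C_{n-j}$ in $C_{n+j}$ is symmetric and its upper left $j\times j$ block is zero. Let $\chi_d$ be the determinant of its upper right block. Then $\omega(\eta)=\chi_d\,\omega(\xi)$ at $\zeta_d$, and $\chi_d\in\zeta_d^\kappa\Q^*$ by Lemma \ref{centre}.

Embed $\Omega$ in $\prod_{d\in S}\Q(\zeta_d)$ by taking the value $\omega(\xi)$ at rising and central $d$, and $q^{-\kappa}\omega(\eta)$ at falling $d$. In case (a) the image is generated at $\m$ by $p^a$. In case (b) it is generated by the vector with entries $p^b$ at falling $d$ and $p^b\zeta_d^\kappa/\chi_d$ at central $d$. These generators are rational. Two maximal ideals over $p$ contain either the same cyclotomic polynomials or disjoint sets of them, so the generators combine into one element of $(\Q^*)^S$ for each $p$. By Lemma \ref{swan}, $\Omega$ is free.
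\end{proof}

\section{Totally symmetric plane partitions}

From \eqref{ts} we obtain
\begin{equation}\label{ratio}
\frac{Z_{k+1}}{Z_{k-1}}=\frac{(1-q^{3k+2})\,(q)_{3k}\,(q)_{k-1}}{(q)_{2k-1}\,(q)_{2k+1}} .
\end{equation}
The factor $\Phi_1$ does not occur. For $s\in\{0,1\}$, let $\psi_s(L)$ be the unique integer $n\equiv s\pmod 2$ with $3n-L\in\{-5,-3,-2,-1,0,2\}$. Then $\psi_s(L)\le\psi_s(L')$ whenever $L'\ge L+2$, and
\begin{equation}\label{shift}
\psi_1(L)=\psi_0(L)-(-1)^L .
\end{equation}
For $d\ge2$ and $m\ge0$ put
\[
I^s_{d,m}=\big[\psi_s((3m+1)d),\ \psi_s((3m+2)d)\big].
\]

\begin{lemm}\label{zones-b}
\begin{itemize}
\item[(a)] If $s=0$ or $d$ is odd, then $I^s_{d,m}$ lies in $[md,(m+1)d]$ and has midpoint $c_m=\lfloor(2m+1)d/2\rfloor$, and $2e_d(n)=\sum_m\tau_{I^s_{d,m}}(n)$ for $n\equiv s\pmod2$.
\item[(b)] If $d$ is even and $n$ is odd, then $\Phi_d$ divides $Z_n$ if and only if $n>\psi_0(d)$.
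\item[(c)] If $d\mid d'$ and $I^s_{d,m}$ overlaps $I^s_{d',m'}$, then $I^s_{d,m}\subseteq I^s_{d',m'}$.
\item[(d)] Each $I^0_{d,m}$ is a zone of $B$ at $\Phi_d$.
\end{itemize}
\end{lemm}

\begin{proof}
Write $I^s_{d,m}=[\alpha_m,\beta_m]$, and let $k\not\equiv s\pmod 2$. In \eqref{ratio}, the contributions of the exponents $3md$ and $md$ to $(q)_{3k}$ and $(q)_{k-1}$ cancel those of $2md$ to the denominator. What remains is
\[
e_d(k+1)-e_d(k-1)=\sum_{m\ge0}\big([k>\alpha_m]+[k>\beta_m]-[k>c_m]-[k\ge c_m]\big).
\]
Together with $Z_0=1$ and $Z_1=1+q$, this gives
\[
2e_d(n)=\sum_{m\ge0}\big((n-\alpha_m)_++(n-\beta_m)_+-2(n-c_m)_+\big)\qquad(n\equiv s),
\]
where $y_+=\max\{y,0\}$. The set defining $\psi_s$ is invariant under $u\mapsto-3-u$, and its even part is invariant under $u\mapsto-u$. So $\alpha_m+\beta_m=2c_m$ under the hypothesis of (a). Also $\alpha_m\ge md$ in that case, and (a) follows. If $d$ is even and $s=1$, then $\alpha_m+\beta_m=2c_m-2$ by \eqref{shift}. The $m$-th summand is then zero for $n\le\alpha_m$ and positive for $n>\alpha_m$, which gives (b).

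The sequence $\psi_s(kd)$ is weakly increasing in $k$, so none of its terms is interior to $I^s_{d,m}$. This proves (c).

For $d=2$ the interval in (d) has length two, and there is nothing to prove. For $d\ge3$ apply Lemma \ref{block} with $J=\Delta$ and $K=-\Delta$. Inside the interval, $1+\zeta_d^k$ vanishes only if $d$ is even and $k=c_m$. So case (a) of that lemma applies to odd $d$, and case (b) to even $d$.
\end{proof}

Thus Theorem \ref{local} applies to $B$ at every maximal ideal $\m$, with $\mathcal N=2\N$. For odd $n$ we must also control the border $\ell$. Put
\[
b_d=b_d(n)=\min\{e_d(n-1),e_d(n+1)\},\qquad \gamma_j=\prod_{d:\ b_d\ge j}\Phi_d\quad(j\ge1).
\]
If $n$ lies in $I=I^0_{d,m}$, then $\tau_I(n)=2b_d+1$. Hence over $O=R_\m$ we have $\coker B_n\cong O\oplus\bigoplus_j(O/\gamma_j)^2$. Pivoting symmetrically, each time on an entry that divides all the remaining ones, we find a basis
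\begin{equation}\label{basis}
y_0,\ y_1,y_1',\ y_2,y_2',\ldots\qquad\text{with}\quad B(y_j,y_j')=\gamma_j
\end{equation}
of $P_n\otimes O$, in which all other pairs are orthogonal. Comparing Pfaffians gives
\begin{equation}\label{gamma0}
\ell(y_0)\doteq\gamma_0:=Z_n/\gcd(Z_{n-1},Z_{n+1}).
\end{equation}
We say that $d$ is \emph{tight of level $m$} for the odd number $n$ if $b_d\ge1$, $d$ is odd, and $n\in I^0_{d,m}$ with $m$ even.

\begin{lemm}\label{tight}
Let $n$ be odd. For every odd $d$ we have $r_d=e_d(n)$. If $d$ is tight, then $e_d(n)=b_d$. If $b_d\ge1$ and $d$ is not tight, then $\ell$ vanishes on the radical of $B_n$ at $q=\zeta_d$, and $r_d=b_d+1$.
\end{lemm}

\begin{proof}
Let $I^0_{d,m}=[\alpha,\beta]$. For odd $d$, \eqref{shift} shows that $I^1_{d,m}$ is $[\alpha+1,\beta-1]$ if $m$ is even and $[\alpha-1,\beta+1]$ if $m$ is odd. This gives the first two claims.

In the last case, with $n\in[\alpha,\beta]$, the same observation and Lemma \ref{zones-b}(b) show that $\Phi_d$ divides $Z_{\alpha+1}$. Work at $q=\zeta_d$, and let $f$ be as in Lemma \ref{block}. Then $\ell(f)\doteq Z_{\alpha+1}/Z_\alpha=0$. So $\ell$ vanishes on the span $E$ of the $\Delta^if$ with $i<c-\alpha$, and $E$ is orthogonal to $P_c$. If $n\le c$, then $E\cap P_n$ lies in the radical of $B_n$ and has dimension $n-\alpha$. If $n>c$, then $E$ meets the radical in dimension at least $(c-\alpha)-(n-c)=\beta-n$. The radical has dimension $\min\{n-\alpha,\beta-n\}$, so it lies in $E$. Finally $\Phi_d\mid\gamma_0$ by \eqref{gamma0}, whence $e_d(n)\ge b_d+1$.
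\end{proof}

\begin{lemm}\label{good}
Let $n$ be odd and $O=R_\m$. Then $\coker B_n^*\cong\bigoplus_j(O/\delta_j)^2$ over $O$, unless $\m$ contains both $2$ and some $\Phi_d$ with $d$ tight of level at least $2$.
\end{lemm}

\begin{proof}
There are three cases.
\begin{itemize}
\item[(a)] No $d$ with $\Phi_d\in\m$ is tight. By Lemma \ref{tight}, $\gamma_j$ divides $\ell(y_j)$ and $\ell(y_j')$ for $j\ge1$. These entries of the border can be cleared, and the cokernel is $\bigoplus_{j\ge0}(O/\gamma_j)^2$. By the same lemma, $\gamma_j\doteq\delta_{j+1}$ in $O$.

\item[(b)] Some $d$ with $\Phi_d\in\m$ is tight, and $2\notin\m$. Then all cyclotomic polynomials in $\m$ have odd index, and $\ell(1)=1+q$ is a unit. Let $B'$ be the matrix of $B$ on $\ker\ell$ in the basis $z^k-\ell(z^k)/(1+q)$, $k\ge1$. Then $B_n^*$ is stably equivalent to $B'_{n-1}$. The operator $\Delta$ preserves $\ker\ell$. By Lemma \ref{block}(a), the intervals $I^1_{d,m}$ shifted by $-1$ are zones of $B'$. Theorem \ref{local} and Lemma \ref{zones-b} now give the result, since $r_d=e_d(n)$ for odd $d$.

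\item[(c)] We have $2\in\m$, and the unique odd $d$ with $\Phi_d\in\m$ is tight of level $0$. Again $1+q$ is a unit. By Lemma \ref{zones-b}(b), no $\Phi_{2^id}$ with $i\ge1$ divides $Z_k$ for odd $k\le\psi_1(2d)$. So the argument of (b) applies to the leading submatrix of $B'$ of size $\psi_1(2d)-1$, which has a single zone. \qedhere
\end{itemize}
\end{proof}

\begin{lemm}\label{bad}
Let $n$ be odd, let $d$ be tight of level $m\ge2$, and let $\m$ contain $2$ and $\Phi_d$. Then over $O=R_\m$ the cokernel of $B_n^*$ is not isomorphic to $\bigoplus_j(O/\delta_j)^2$.
\end{lemm}

\begin{proof}
The ring $W=O/(\Phi_d)$ is a discrete valuation ring. Its valuation $v$ satisfies $v(\Phi_{2^kd})=1$ for $k\ge1$. Write $I=I^0_{d,m}=[\alpha,\beta]$ and $b=b_d$. Let $\mathcal D$ be the set of $d'=2^kd$, $k\ge1$, such that some $I^0_{d',m'}$ contains $I$. By Lemma \ref{zones-b}(c), the zones of the other $2^kd$ do not overlap $I$. The midpoint of $I^0_{d',m'}$ is a multiple of $d$, so $I$ lies in one of its halves. Let $t$ be the number of $d'\in\mathcal D$ for which this is the right half.

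Let $\Lambda$ be the radical of $B_n$ over $W$. By \eqref{basis} and Lemma \ref{tight}, the cokernel of $B_n^*$ over $W$ is
\[
W^{2b}\oplus\big(W/\ell(\Lambda)\big)^2\oplus\bigoplus_{j>b}(W/\gamma_j)^2 .
\]
On the other hand, in $W$ we have $\delta_j=0$ for $j\le b$, $v(\delta_{b+1})=|\mathcal D|$, and $\delta_{j+1}\doteq\gamma_j$ for $j>b$. It therefore suffices to prove that $v(\ell(\Lambda))>|\mathcal D|$.

For $0\le i\le b$, let $\Lambda_i$ be the radical of $B_{\alpha+2i+1}$ over $W$. It has rank $2i+1$. Since $n$ is $\alpha+2b+1$ or $\beta-2b-1$, Lemma \ref{block}(a) gives $\Lambda=\Lambda_b$. Let $T_i$ be the determinant of the coefficients of $z^\alpha,\ldots,z^{\alpha+2i}$ in a basis of $\Lambda_i$. Up to a unit, this is the determinant of the map $P_\alpha\to P_{\alpha+2i+1}/\Lambda_i$. Comparing the Pfaffians of $B$ on these two modules, with the help of \eqref{basis}, we get
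\[
v(T_i)=\sum_{d'\in\mathcal D}\big(e_{d'}(\alpha)-b_{d'}(\alpha+2i+1)+i\big)=(2i+1)\,t .
\]
Indeed $b_{d'}(\alpha+2i+1)$ equals $e_{d'}(\alpha)+i$ in a left half and $e_{d'}(\alpha)-i-1$ in a right half.

Let $F$ generate $\Lambda_0$. Its leading coefficient has valuation $t$. The element $1+q^k$ is a unit of $W$ whenever $d\nmid k$, in particular for $k=1$ and for $\alpha<k<\beta$. So the elements $F,\Delta F,\ldots,\Delta^{2b}F$ of $\Lambda$ have degrees $\alpha,\ldots,\alpha+2b$ and leading coefficients of valuation $t$. As $v(T_b)=(2b+1)t$, they form a basis of $\Lambda$. Since $\ell\circ\Delta=0$, the ideal $\ell(\Lambda)$ is generated by $\ell(F)$. By \eqref{gamma0},
\[
\ell(F)\doteq Z_{\alpha+1}/\gcd(Z_\alpha,Z_{\alpha+2}).
\]
This polynomial is divisible by $\Phi_{d'}$ for every even $d'$ with $\psi_0(d')\le\alpha$. This follows from Lemma \ref{tight} if $b_{d'}(\alpha+1)\ge1$, and from Lemma \ref{zones-b}(b) otherwise. It applies to all $d'\in\mathcal D$, and also to $d'=2d$ because $m\ge2$. But $2d\notin\mathcal D$, since $I$ lies between $I^0_{2d,\,m/2-1}$ and $I^0_{2d,\,m/2}$. Hence $v(\ell(F))\ge|\mathcal D|+1$.
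\end{proof}

\begin{theo}\label{thm-ts}
Let $\delta_j$ be given by \eqref{delta}. For every $n$, the matrix $\Kt_n$ is stably equivalent to $\diag(\delta_1,\delta_1,\delta_2,\delta_2,\ldots)$ over $\Z[\frac12][q,q^{-1}]$. The same holds over $\Z[q,q^{-1}]$ if
\[
n\text{ is even},\qquad n\le25,\qquad\text{or}\qquad n\in\{29,31,33,35,39,45\}.
\]
For all other $n$, the matrix $\Kt_n$ has no Smith normal form over $\Z[q,q^{-1}]$.
\end{theo}

\begin{proof}
For even $n$, the local structure of $\coker B_n$ is given by Lemma \ref{zones-b} and Theorem \ref{local}. Lemma \ref{glue}(a) makes it global. As in the proof of Theorem \ref{thm-cs}, the cokernel determines the stable equivalence class.

Let $n$ be odd. Lemmas \ref{good} and \ref{glue}(a) give the result over $R[\frac12]$. They also give it over $R$ when no $d$ is tight of level at least $2$. A Smith normal form over $R$ must agree with the one over $R[\frac12]$, because $2$ does not divide $Z_n$. By Lemma \ref{bad}, none exists when such a $d$ is present.

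It remains to list the odd $n$ for which this happens. For odd $d$ and even $m$ we have $I^0_{d,m}=[md+a_d,\ md+d-1-a_d]$, where $a_d=2\lfloor(d-1)/6\rfloor$. So $d$ is tight of level $m$ exactly when
\[
md+a_d+3\le n\le md+d-a_d-4 .
\]
This range is empty for $d<11$ and for $d=13$. For $m=2$ and $d=11,15,17,19,21$, its odd elements are respectively
\[
27;\qquad37;\qquad41,43;\qquad47;\qquad51,53 .
\]
For odd $d\ge21$ we have $a_d+a_{d+2}\le d-9$. So the ranges with $m=2$ cover all odd $n\ge51$. The ranges with $m\ge4$ contain $49$ (for $d=11$) and nothing smaller. The exceptional values are therefore $27,37,41,43$ and all odd $n\ge47$.
\end{proof}

A maximal ideal containing $q-1$ is never of the kind excluded in Lemma \ref{good}. So we may specialize one prime at a time, and obtain the integral cokernels without exception.

\begin{coro}\label{groups}
For every $n$, the Kasteleyn--Percus cokernel of cyclically symmetric plane partitions in an $n$-cube is $\bigoplus_j\Z/\sigma_j(1)$. The Kasteleyn cokernel of totally symmetric plane partitions in an $n$-cube is $\bigoplus_j(\Z/\delta_j(1))^2$.
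\end{coro}

\noindent{\bf Remark.} Only prime powers $d$ contribute to these groups, since $\Phi_{p^k}(1)=p$ and $\Phi_d(1)=1$ for all other $d>1$. The Appendix lists the first groups and illustrates the smallest counterexample.

\section*{Appendix}

The invariant factors greater than $1$ in Corollary \ref{groups} begin as follows.
\begin{center}
\begin{tabular}{c|l|l}
$n$ & $\sigma_1(1),\sigma_2(1),\ldots$ & $\delta_1(1),\delta_2(1),\ldots$\\\hline
1 & 2 & 2\\
2 & 5 & 5\\
3 & 20 & 16\\
4 & 66, 2 & 66\\
5 & 132, 11 & 352\\
6 & 2431, 11 & 2431\\
7 & 48620, 17 & 21760\\
8 & 74290, 34, 17 & 14858, 17
\end{tabular}
\end{center}
For $n=27$ the obstruction lies at $\m=(2,\Phi_{11})$, where the relevant exponents are these.
\begin{center}
\begin{tabular}{c|ccccccc}
$k$ & 24&25&26&27&28&29&30\\\hline
$e_{11}(k)$ &0&0&1&1&1&0&0\\
$e_{22}(k)$ &0&1&0&1&0&1&0\\
$e_{44}(k)$ &3&3&2&2&1&1&0
\end{tabular}
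\end{center}
Locally $\delta_1\doteq\Phi_{11}\Phi_{22}\Phi_{44}$ and $\delta_2\doteq\Phi_{44}$. A Smith normal form would force the torsion of the cokernel over $W=\Z[\zeta_{11}]_{(2)}$ to be $(W/2)^2$. The proof of Lemma \ref{bad} shows that it is $(W/4)^2$.

\end{document}
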